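\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Obs}{\mathsf{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

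\title{A sharp reduction from testing to recovery for\\ planted submatrix and planted dense subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a planted submatrix or dense subgraph on about $\rho n$ of $n$ vertices, with signal strength $\lambda$. Message passing is known to recover a planted submatrix when $\lambda^2\rho^2n>1/e$, and low-degree polynomial estimators fail below this point. Li \cite{Li26} derived hardness of recovery for general algorithms from the low-degree conjecture for hypothesis testing, and asked whether such an argument can reach the constant $1/e$.

We show that it can. For every $\lambda^2\rho^2n<1/e$ we give a testing problem with a product null distribution and bounded advantage up to degree $\Omega(\rho^2n)$, and we reduce it to recovery. Both statements are unconditional. Under the low-degree conjecture for this testing problem, any algorithm whose overlap exceeds the message passing fixed point needs time $\exp(\Omega(\rho^2n/\log n))$. The result covers Gaussian matrices, and also dense and polynomially sparse graphs whose two edge probabilities have a bounded ratio.

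The reduction moves side information into the observed matrix in $O(\log n)$ rounds, running state evolution backwards. For graphs, each round is a random edge deletion process.
\end{abstract}

\tableofcontents

\section{Introduction}

Finding one small community in a large noisy matrix or graph is a basic problem of high-dimensional statistics. It is also a standard example of a \emph{detection--recovery gap}. The sum of all entries reveals that a community is present at signal strengths far below those at which any known efficient algorithm can locate it \cite{SW22}.

\paragraph{The two models.}
We describe both models through the law of an observation with a rank-one mean.

\begin{definition}[Planted submatrix and planted dense subgraph]\label{def:model}
For $u\in\R^n$, let $\Obs(u)$ be one of the following laws, with independent entries for $i<j$.
\begin{itemize}
\item \emph{Gaussian case}, with parameter $\lambda>0$. Here $Y_{ij}\sim N(\lambda u_iu_j,1)$, and we put $\beta=0$.
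\item \emph{Graph case}, with density $q$ and contrast $\beta>0$. Here $A_{ij}\sim\Ber(q(1+\beta u_iu_j))$. We put $\sigma^2=q(1-q)$, $Y_{ij}=(A_{ij}-q)/\sigma$ and $\lambda=\beta q/\sigma$, so that again $\E Y_{ij}=\lambda u_iu_j$.
\end{itemize}
In the \emph{planted model}, $\theta\in\{0,1\}^n$ has independent $\Ber(\rho)$ entries and we observe a sample of $\Obs(\theta)$. In the Gaussian case we also observe an independent diagonal $Y_{ii}\sim N(\lambda\theta_i,1)$. We write
\[
\mu=\rho^2n,\qquad \kappa=\lambda^2\mu .
\]
\end{definition}

\begin{definition}[Overlap and weak recovery]
The \emph{overlap} of an estimate $y\in\R^n$ with $\norm{y}\le1$ is $\ip{y,\theta}^2$. An algorithm achieves \emph{weak recovery} if its overlap is $\Omega(\rho n)$ with probability $\Omega(1)$.
\end{definition}

The constant unit vector has overlap about $\mu$, while the largest possible overlap is about $\rho n=\mu/\rho$.

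\paragraph{The $1/e$ threshold.}
As $\rho\to0$, the state evolution of optimized message passing is the recursion $s\mapsto\kappa e^s$. It diverges when $\kappa>1/e$, and then a planted submatrix can be recovered in polynomial time \cite{DM15,HWX18a}. The same constant governs belief propagation on sparse graphs \cite{Mon15,HWX18b}. When $\kappa<1/e$, the recursion stops at the unique solution $m=m(\kappa)\in(0,1)$ of
\begin{equation}\label{eq:fp}
m=\kappa e^m ,
\end{equation}
which corresponds to overlap $e^m\mu$. It is widely believed that weak recovery is computationally hard in this range when $\mu$ is large.

\paragraph{Evidence for hardness.}
Schramm and Wein \cite{SW22} proved lower bounds for low-degree polynomial estimators, and Sohn and Wein \cite{SW25} sharpened them to the constant $1/e$. These results are unconditional, but they concern one class of estimators. Reductions from planted clique concern all algorithms \cite{MW15,BBH18,BJ23}, but they do not determine the constant.

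A third approach reduces a testing problem to recovery, and then invokes the low-degree conjecture for \emph{testing}. Ding, Hua, Slot and Steurer \cite{DHSS25} did this for the stochastic block model using cross-validation. Li \cite{Li26} extended the approach to problems with a detection--recovery gap, including the two above. He obtained the correct polynomial scale of the threshold and left the following question open in his Section~2.2.

\begin{question}\label{q:main}
Can the exact recovery threshold $\kappa=1/e$ be derived from the low-degree conjecture for hypothesis testing?
\end{question}

The difficulty lies in the choice of a null model. Against pure noise, the sum of the entries already has signal-to-noise ratio of order $\mu$, on both sides of $1/e$.

\section{Main result}

\subsection{A testing problem that is hard up to the threshold}

\begin{definition}[Admissible parameters]\label{def:adm}
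A sequence of parameters is \emph{admissible} if $\kappa$ stays in a compact subset of $(0,1/e)$ and the following holds.
\begin{itemize}
\item Gaussian case: $\rho=o(1)$ and $\mu\ge\log^7n$. We put $R=\log^5n$.
\item Graph case: $\beta=O(1)$, $q\le1-\Omega(1)$, and $n^{-1/2+\delta}\lesssim\rho\lesssim n^{-\delta}$ for a constant $\delta\in(0,1/4]$. We put $R=\mu n^{-\delta/2}$.
\end{itemize}
\end{definition}

In both cases $\log n\le R=o(\mu/\log n)$. The graph case includes constant $q$. It also includes the sparse regime in which the two edge probabilities differ by a constant factor.

Our testing problem reveals some side information about $\theta$ and removes from the spike the part that this information predicts. For $\pi\in[0,1]^n$ define, coordinatewise,
\[
u(\pi)=\frac{\theta-\pi}{1+\beta\pi}.
\]
The entries of $u(\pi)$ lie in $[-1/(1+\beta),1]$, so $\Obs(u(\pi))$ is well defined.

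\begin{definition}[Centered testing problem]\label{def:centered}
Draw $\theta$ as above and $z\sim N(m\theta,mI)$, where $m=m(\kappa)$. Let $p=\E[\theta\mid z]$. We observe $z$, together with a sample of $\Obs(u(p))$ under $P$ and a sample of $\Obs(0)$ under $Q$.
\end{definition}

Under $Q$, the observation is pure noise and is independent of $z$. Under $P$, given $z$, the spike has independent centered coordinates. Its effective spectral signal-to-noise ratio is $\lambda^2\sum_i\mathrm{Var}(u_i\mid z)^2\approx\kappa e^m=m$. So this is a spiked matrix model below its spectral threshold, and it reaches that threshold at $\kappa=1/e$.

Let $\Adv_{\le D}$ be the supremum of $\E_Pf/\sqrt{\E_Qf^2}$ over polynomials $f$ of degree at most $D$ in $Y$. Their coefficients may be arbitrary square-integrable functions of $z$.

\begin{theorem}[Low-degree bound]\label{thm:ld}
For admissible parameters there is a constant $c>0$ such that $\Adv_{\le c\mu}=O(1)$.
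\end{theorem}

A test achieves \emph{strong detection} if both of its error probabilities tend to zero.

\begin{theorem}[Reduction from testing to recovery]\label{thm:red}
Fix admissible parameters and $\varepsilon>0$. Suppose that an algorithm with running time $\mathsf T$ achieves overlap at least $(e^{m(\kappa)}+\varepsilon)\mu$ in the planted model, with probability at least $e^{-R}$. Then there are admissible parameters, with the same $n$ and with $\mu$ changed by a constant factor, for which strong detection in the centered testing problem is possible in time $e^{O(R)}\mathsf T$.

The same holds if, in the planted model, $\theta$ is uniform among vectors with exactly $\lfloor\rho n\rfloor$ ones.
\end{theorem}

\subsection{Computational lower bounds for recovery}

We use the low-degree conjecture \cite{Hop18,KWB22} in its usual form, in which bounded advantage rules out strong detection. We need it only for the pair $(P,Q)$.

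\begin{conjecture}[Low-degree conjecture for the centered problem]\label{conj:ld}
For admissible parameters and $D\ge\log^3 n$, if $\Adv_{\le D}=O(1)$, then strong detection requires time $\exp(\Omega(D/\log n))$.
\end{conjecture}

The low-degree conjecture is false for some specially constructed problems \cite{BHJK25}, so this is a hypothesis about a specific model. Since $R=o(\mu/\log n)$, Theorems~\ref{thm:ld} and~\ref{thm:red} give the following answer to Question~\ref{q:main}.

\begin{theorem}[Sharp threshold]\label{thm:main}
Assume Conjecture~\ref{conj:ld}. Fix admissible parameters and $\varepsilon>0$. In both planted models, every algorithm that achieves overlap $(e^{m(\kappa)}+\varepsilon)\mu$ with probability at least $e^{-R}$ needs time $\exp(\Omega(\mu/\log n))$. In particular, so does every algorithm for weak recovery.
\end{theorem}

The theorem also covers the notion of weak recovery in \cite{Li26}, where a matrix $X$ has expected normalized correlation $\Omega(1)$ with $\theta\theta^\top$. Indeed, suppose $X$ is symmetric and $\theta^\top X\theta\ge c\norm{X}_F\norm{\theta}^2$. By Cauchy--Schwarz, some vector of an orthonormal eigenbasis of $X$ has overlap at least $c^2\norm\theta^2$. A random one is therefore successful with probability at least $1/n$.

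Now consider a Gaussian submatrix of size $cn/\log n$. The information-theoretic threshold for \emph{exact} recovery is then $\kappa=8c$ \cite{HWX17}, and message passing attains it when $c>1/(8e)$ \cite{HWX18a}. Theorem~\ref{thm:main} gives the complementary statement.

\begin{corollary}
Assume Conjecture~\ref{conj:ld}, and let $8c<\kappa<1/e$. Exact recovery of a Gaussian submatrix of size $\lfloor cn/\log n\rfloor$ is possible, but needs time $\exp(\Omega(n/\log^3n))$.
\end{corollary}

\paragraph{Comparison with earlier work.}
Compared with \cite{Li26}, we obtain the sharp constant. We also apply the conjecture to a single instance, whereas Li applies it to many instances of which one is planted. Compared with \cite{SW25}, our lower bound is conditional, but it covers all algorithms and bounds the overlap by the state evolution value. To our knowledge, Theorem~\ref{thm:red} is the first reduction that reaches the sharp threshold in either model. We prove only hardness; the algorithmic side is in the works cited above.

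\section{Preliminaries}

\paragraph{Conventions.}
Asymptotic notation refers to $n\to\infty$. Constants may depend on $\varepsilon$ and on the constants in Definition~\ref{def:adm}. Arrays indexed by pairs $i<j$ carry the Euclidean norm, and $uu^\top$ denotes the array $(u_iu_j)_{i<j}$. Algorithms are randomized and use real arithmetic. We ignore the rounding involved in integrating differential equations.

We put $\ell=\log n$ and $L=n^{\delta/20}$, with $\delta=1/4$ in the Gaussian case. Admissibility gives $\lambda=o(1)$, $\rho n\ge\sqrt n$ and $\lambda^2\rho^2n\asymp1$. In the graph case it also gives
\begin{equation}\label{eq:q}
\sigma^2\asymp q\gtrsim1/\mu,\qquad q\asymp q(1+\beta u_iu_j)\le1-\Omega(1)\quad\text{for }u=u(\pi).
\end{equation}

\paragraph{Side information as a process.}
Let $z(s)=s\theta+W(s)$, where $W$ is a standard Brownian motion in $\R^n$. We identify $z$ with $z(m)$. Given $z$, the path on $[0,m]$ is a Brownian bridge whatever the value of $\theta$, so an algorithm can sample it. The posterior mean is
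\[
p_i(s)=\frac{\rho\, e^{z_i(s)-s/2}}{1-\rho+\rho\, e^{z_i(s)-s/2}} .
\]
It is a martingale with quadratic variation $p_i^2(1-p_i)^2\,ds$. Changing measure to $\theta_i=0$ gives
\begin{equation}\label{eq:mom}
\E\,p_i(s)^j\le\rho^j(1-\rho)^{1-j}e^{j(j-1)s/2}\qquad(j\ge1).
\end{equation}

\paragraph{Organization.}
Section~\ref{sec:tech} explains the main ideas. Appendix~\ref{app:red} proves Theorem~\ref{thm:red} from three lemmas. The main one, on recentering, is proved in Appendix~\ref{app:rec}. Appendix~\ref{app:ld} proves Theorem~\ref{thm:ld}, and Appendix~\ref{app:facts} states the probability facts that we use.

\section{Techniques}\label{sec:tech}

\paragraph{Recentering.}
Consider the Gaussian case. We are given a matrix with mean $\lambda(\theta-p)(\theta-p)^\top$, and we want one with mean $\lambda\theta\theta^\top$. Moving the center by a known vector $d$ requires adding about $\lambda(\theta d^\top+d\theta^\top)$ to the mean. We can do so by exchanging the noise of the matrix in direction $d$ for an independent observation of $\theta$ with signal-to-noise ratio $\lambda^2\norm d^2$.

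We cannot do this in one step, because $p$ depends on all the side information that we have. So we fix levels $s_0<s_1<\dots<m$ and move the center from $p(s_k)$ to $p(s_{k-1})$, using the increment of $z$ on $[s_k,s_{k+1}]$. Since $\norm{p(s_k)-p(s_{k-1})}^2\approx\mu(e^{s_k}-e^{s_{k-1}})$, this needs
\[
s_{k+1}-s_k\ge\kappa(e^{s_k}-e^{s_{k-1}}).
\]
This is state evolution. It has a bounded solution only when $\kappa\le1/e$, which is how the constant enters. After a step, the mean of the matrix no longer depends on the increment on $[s_{k-1},s_k]$, so that increment is available for the next step. The construction can be viewed as Bolthausen's conditioning technique \cite{Bol14} run in reverse.

\paragraph{Graphs.}
The entries of a graph cannot be rotated. We instead couple the graph to a real vector $g$. The vector moves according to weighted degrees, and edges are deleted at rates that depend on $g$. The process resembles the zig-zag sampler \cite{BFR19}. Its means evolve like a harmonic oscillator, so a quarter period transfers the signal from $g$ to the graph. We show that the law stays close to a product measure by Yau's relative entropy method \cite{Yau91}. Deletion changes edge probabilities multiplicatively, and the denominator of $u(\pi)$ compensates for this.

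\paragraph{Amplification.}
The simulated instance is within relative entropy $o(R)$ of a planted one. This is far too weak for closeness in total variation. We therefore add a little fresh noise $e^{O(R)}$ times and run the recovery algorithm each time. By reverse hypercontractivity, some run succeeds outside an event of probability $e^{-R}$ in the planted model. Such an event is still unlikely for the simulated instance. See \cite{HS24} for other forms of amplification in planted problems.

\paragraph{Cross-validation.}
As in \cite{DHSS25}, we test the candidates on held-out entries, after bounding their coordinates. Overlap above $\norm p^2\approx e^m\mu$ forces a correlation with $\theta-p$, and this produces a statistic of size $\sqrt\mu$. Under $Q$, each candidate reaches that size with probability $e^{-\Omega(\mu)}$, which allows a union bound.

\section{Conclusion and future directions}

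We have reduced a centered testing problem below its spectral threshold to recovery below $1/e$. Two questions remain.
\begin{itemize}
\item Does the sharp threshold follow from the planted clique conjecture?
\item Does the reduction extend to graphs of bounded average degree, or to unbounded contrast $\beta$?
\end{itemize}

\appendix

\section{Reduction from testing to recovery}\label{app:red}

Let $\mathcal A$ be the recovery algorithm of Theorem~\ref{thm:red}, stopped after time $\mathsf T$ on every input. From now on, starred parameters refer to the planted model that $\mathcal A$ solves, and unstarred parameters refer to the testing problem. For a small constant $\eta>0$, set $\rho=(1+\eta)\rho_*$ and
\[
\lambda=\frac{\lambda_*}{1-\eta}\quad\text{(Gaussian case)},\qquad
q=\frac{q_*}{(1-\eta)^2},\quad\beta=\frac{\beta_*}{1-\eta}\quad\text{(graph case)}.
\]
Then $\kappa=(1+O(\eta))\kappa_*$. We fix $\eta$ so small that these parameters are admissible and $e^m\mu\le(e^{m(\kappa_*)}+\varepsilon/2)\mu_*$. The two values of $R$ differ by a constant factor, and we keep the one in the hypothesis.

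Call a vector $y$ \emph{good} if $\norm y\le1$ and $\ip{y,\theta}^2\ge(e^{m(\kappa_*)}+\varepsilon)\mu_*$. For some constant $\gamma>0$, every good vector satisfies
\begin{equation}\label{eq:good}
|\ip{y,\theta}|\ge(e^{m/2}+\gamma)\sqrt\mu .
\end{equation}

\begin{algorithm}[Test for the centered problem]\label{alg:test}
The input is $z$ and an observation.
\begin{enumerate}
\item \emph{Split.} In the Gaussian case, let $Z$ be fresh standard Gaussian noise. The training data are $\sqrt{1-\eta}\,Y+\sqrt\eta\,Z$, the test data are $Y'=\sqrt\eta\,Y-\sqrt{1-\eta}\,Z$, and $\cH$ is the set of all pairs. In the graph case, put each pair in $\cH$ independently with probability $\eta$. The training graph is obtained by deleting the edges in $\cH$, and $Y'$ is the restriction of $Y$ to $\cH$.
\item \emph{Recenter.} Apply Lemma~\ref{lem:rec} to $z$ and the training data, obtaining an observation $O$.
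\item \emph{Amplify.} Apply Lemma~\ref{lem:amp} to $O$, obtaining a list of candidates.
\item \emph{Validate.} In each candidate $y$, replace the coordinates by their absolute values, and set to zero those above $b=2/(\gamma\sqrt\mu)$. Output $P$ if some candidate has $S(y):=\sum_{ij\in\cH}y_iy_jY'_{ij}>c_0\sqrt\mu$, and output $Q$ otherwise.
\end{enumerate}
\end{algorithm}

Under $P$, given $\theta$ and $z$, the training data have law $\Obs(u(p))$ with modified parameters. These are strength $\sqrt{1-\eta}\,\lambda$ in the Gaussian case, and density $(1-\eta)q$ and contrast $\beta$ in the graph case. In both cases the strength is at most $\sqrt{1-\eta}\,\lambda$.

\begin{lemma}[Recentering]\label{lem:rec}
A polynomial-time algorithm maps $z$ and the training data to an observation $O$ such that, under $P$,
\[
\KL\big(\mathrm{law}(\theta,O)\,\big\|\,P^\circ\big)=o(R).
\]
Here $P^\circ$ is the planted model with sparsity $\rho$. It has strength $\sqrt{1-\eta}\,\lambda$ in the Gaussian case. In the graph case it has contrast $\beta$ and a known density $q^\circ=(1-\eta-o(1))q$.
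\end{lemma}

\begin{lemma}[Amplification]\label{lem:amp}
In time $e^{O(R)}\mathsf T$ one can compute from $O$ a list of $e^{O(R)}$ vectors of norm at most one. Under $P$, the list contains a good vector with probability $1-o(1)$.
\end{lemma}

\begin{lemma}[Validation]\label{lem:val}
There is a constant $c_0>0$ for which the following holds. Under $Q$, step~4 outputs $P$ with probability $o(1)$. Under $P$, the probability that the list contains a good vector and step~4 outputs $Q$ is $o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
By the three lemmas, Algorithm~\ref{alg:test} runs in time $e^{O(R)}\mathsf T$ and both of its error probabilities are $o(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:amp}}

In the starred model, $\norm\theta_1$ exceeds $(1+\eta/2)\rho_*n$ with probability $e^{-\Omega(\rho n)}=o(e^{-R})$. So there is a size $K\le(1+\eta/2)\rho_*n$ such that $\mathcal A$ succeeds with probability at least $e^{-R}/2$ given $\norm\theta_1=K$. This is all that we use about $\mathcal A$, and it also holds for the model with fixed size. One \emph{trial} consists of two operations.
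\begin{enumerate}
\item[(a)] In the Gaussian case, multiply $O$ by $\sqrt{1-\eta}$ and add independent $N(0,\eta)$ noise. In the graph case, keep each edge with probability $q_*/q^\circ\le1$. Then, with probability $\eta$, resample each pair from $\Ber(q_*)$.
\item[(b)] Choose $j$ uniformly from $\{0,\dots,n\}$. Replace all entries that involve a vertex larger than $j$ by null noise of the starred model. Relabel the vertices uniformly at random, run $\mathcal A$, and undo the relabeling. Set the coordinates larger than $j$ to zero.
\end{enumerate}

Work first under $P^\circ$, and fix $\theta$ with $\norm\theta_1\ge K$. The output of (a) has exactly the starred law given $\theta$. With probability at least $1/(n+1)$, the first $j$ coordinates of $\theta$ contain exactly $K$ ones. Hence a trial returns a good vector with probability at least $\alpha=e^{-R}/(2n+2)$.

Fact~\ref{fact:rh} applies to the input and output of (a), with a constant $\omega$. In the graph case we may take $\omega=\eta/(1+\beta)$, because each output marginal is at most $1+\beta$ times $\Ber(q_*)$. Let $C$ be the constant in that fact, and put $\varsigma=(\alpha e^{-R})^C$. Let $\mathcal B_\theta$ be the set of observations $O$ on which a trial succeeds with probability less than $\varsigma$. Apply the fact to the indicator of $\mathcal B_\theta$ and to the success probability of (b). This gives
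\[
\varsigma\,P^\circ(\mathcal B_\theta\mid\theta)\ge\big(\alpha\,P^\circ(\mathcal B_\theta\mid\theta)\big)^C,
\qquad\text{so}\qquad P^\circ(\mathcal B_\theta\mid\theta)\le e^{-R}.
\]

Thus the event $\{\norm\theta_1\ge K,\ O\in\mathcal B_\theta\}$ has probability at most $e^{-R}$ under $P^\circ$. Apply Fact~\ref{fact:ent} to its indicator, with $t=R$. By Lemma~\ref{lem:rec}, its probability under $P$ is at most $(o(R)+\log2)/R=o(1)$. Also $\norm\theta_1\ge K$ with probability $1-o(1)$, since $\rho=(1+\eta)\rho_*$. So $\lceil n/\varsigma\rceil=e^{O(R)}$ independent trials suffice. \qed

\subsection{Proof of Lemma~\ref{lem:val}}

Condition on $\theta$, $z$, $\cH$, the training data and the list. The entries of $Y'$ on $\cH$ are then independent, with variance $O(1)$. Under $Q$ they are centered. Under $P$ their mean is $\sqrt\eta\,\lambda u_iu_j$ in the Gaussian case and $\lambda u_iu_j$ in the graph case, where $u=u(p)$. In particular, each $S(y)$ has variance $O(1)$.

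\paragraph{Null distribution.}
In the Gaussian case $S(y)$ is Gaussian. In the graph case its summands are bounded by $b^2/\sigma\lesssim1/\sqrt\mu$, by \eqref{eq:q}, and Bernstein's inequality applies. In both cases $S(y)>c_0\sqrt\mu$ has probability $e^{-\Omega(\mu)}$, for any constant $c_0>0$. Since $R=o(\mu)$, we can take a union bound over the list.

\paragraph{Planted distribution.}
By \eqref{eq:mom} and the inequalities of Chebyshev and Markov, with probability $1-o(1)$ we have $\norm p\le(1+o(1))e^{m/2}\sqrt\mu$ and $\beta\norm p_\infty=o(1)$.

Let $y$ be the first good candidate, after the modification in step~4. The deleted coordinates sum to at most $1/b$. So \eqref{eq:good} gives $\ip{y,\theta}\ge(e^{m/2}+\gamma/2)\sqrt\mu$. Put $f_i=y_iu_i$. Since $y\ge0$ and $u_i\ge(1-o(1))\theta_i-p_i$,
\[
\sum_if_i\ge(1-o(1))\ip{y,\theta}-\norm p\gtrsim\ip{y,\theta}\gtrsim\sqrt\mu,
\qquad \norm f_1\le\ip{y,\theta}+\norm p\lesssim\ip{y,\theta}.
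\]
Also $\norm f\le1$ and $\norm f_\infty\le b$. Therefore $\sum_{i<j}f_if_j\gtrsim\norm f_1^2\gtrsim\mu$.

In the graph case we must restrict this sum to $\cH$. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ all sets $I,J\subseteq[n]$ satisfy
\[
\Big|\sum_{i\in I,\,j\in J,\,i\ne j}(1_{ij\in\cH}-\eta)\Big|\lesssim\sqrt{|I||J|(|I|+|J|)\log n}.
\]
Integrate this over the level sets of the positive and negative parts of $f$. By Cauchy--Schwarz,
\[
\Big|\sum_{i<j}(1_{ij\in\cH}-\eta)f_if_j\Big|\lesssim\norm f_1\sqrt{b\norm f_1\log n}=o(\norm f_1^2).
\]

In both cases the conditional mean of $S(y)$ is therefore $\Omega(\lambda\mu)=\Omega(\sqrt\mu)$. Chebyshev's inequality completes the proof for a small enough $c_0$. \qed

\section{Recentering}\label{app:rec}

We prove Lemma~\ref{lem:rec}, working under $P$. Put $\kappa_1=(1-\eta/4)\kappa$ and define
\[
s_0=\eta m/4,\qquad s_{k+1}=s_0+\kappa_1e^{s_k}.
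\]
By \eqref{eq:fp}, $m$ is a fixed point of this recursion. The sequence increases, and $m-s_{k+1}=\kappa_1(e^m-e^{s_k})\le m(m-s_k)$. So $m-s_T\le1/n$ for some $T=O(\ell)$. Write
\[
p^{(k)}=p(s_k),\qquad p^{(-1)}=0,\qquad \cF_k=\sigma(\theta,z(s_0),\dots,z(s_k)).
\]
The algorithm performs steps $k=T,T-1,\dots,0$. Within step $k$ we use the notation
\[
d=p^{(k)}-p^{(k-1)},\qquad v=d/\norm d,\qquad x=\theta-p^{(k)},\qquad\Delta=s_{k+1}-s_k .
\]

\begin{lemma}[Typical side information]\label{lem:typ}
Uniformly in $k$, the following hold with probability $1-O(n^{-10})$.
\begin{enumerate}
\item[(i)] $(1+\eta/4)\sqrt{1-\eta}\,\lambda\norm d\le\sqrt\Delta$ and $\norm v_\infty\le L/\sqrt n$.
\item[(ii)] The vectors $\theta$, $p^{(k)}$ and $p^{(k-1)}$ have $\ell_1$ norm at most $2\rho n$. The last two have entries at most $L\rho$. Finally, $|\ip{x,v}|\le\sqrt\rho\,\ell$.
\end{enumerate}
\end{lemma}

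Let $\Obs_k$ denote the observation law with the parameters in force before step $k$. Thus $\Obs_T$ has the parameters of the training data. In the Gaussian case the parameters never change. In the graph case $\beta$ never changes, and each step multiplies the density by a deterministic factor in $[e^{-2/\ell^2},1]$.

\begin{lemma}[One step]\label{lem:step}
There is a Markov kernel $\mathsf K$ that maps an observation and a vector in $\R^n$ to an observation. It can be sampled in polynomial time given $p^{(k)}$ and $p^{(k-1)}$. For every $\theta$ and every law $\nu$,
\[
\KL\big(\nu\mathsf K\,\big\|\,\Obs_{k-1}(u(p^{(k-1)}))\big)\le e^{2/\ell}\,
\KL\big(\nu\,\big\|\,\Obs_k(u(p^{(k)}))\otimes N(\Delta\theta,\Delta I)\big)+\mathrm{err}.
\]
Always $\mathrm{err}\le n^3$. If (i) and (ii) hold, then $\mathrm{err}=O(\ell^3)$ in the Gaussian case and $\mathrm{err}=O(\ell L^6(1+\rho\mu))$ in the graph case.
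\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Let $O^{(T)}$ be the training data. Obtain $O^{(k-1)}$ by applying $\mathsf K$ to $O^{(k)}$ and the increment $z(s_{k+1})-z(s_k)$. Define
\[
H_k=\E\,\KL\big(\mathrm{law}(O^{(k)}\mid\cF_{k+1})\,\big\|\,\Obs_k(u(p^{(k)}))\big).
\]
Given $\theta$ and the whole path of $z$, the law of $O^{(T)}$ is $\Obs_T(u(p))$. The divergence between $\Obs_T(u)$ and $\Obs_T(u')$ is $O(\lambda^2\norm{uu^\top-u'u'^\top}^2)$; in the graph case this uses \eqref{eq:q}. Moreover, $u(\pi)$ is bounded and Lipschitz in $\pi$. By convexity,
\[
H_T\lesssim\lambda^2n\,\E\norm{p-p^{(T)}}^2\lesssim\lambda^2\rho^2n^2(m-s_T)=O(1).
\]

Given $\cF_k$, the increment has law exactly $N(\Delta\theta,\Delta I)$. By the chain rule, $H_k$ is therefore the expected value of the divergence on the right side of Lemma~\ref{lem:step}. Here $\nu$ is the joint law of $O^{(k)}$ and the increment given $\cF_k$. Hence $H_{k-1}\le e^{2/\ell}H_k+\E\,\mathrm{err}$.

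We iterate $T+1=O(\ell)$ times and use Lemma~\ref{lem:typ}. In the Gaussian case, $H_{-1}=O(\ell^4)$. In the graph case, $1+\rho\mu\lesssim\mu n^{-\delta}$ gives $H_{-1}=O(\ell^2n^{-0.7\delta}\mu)$. Both bounds are $o(R)$.

Since $u(0)=\theta$, the quantity $H_{-1}$ is the divergence of $(\theta,z(s_0),O^{(-1)})$ from a planted model with conditionally independent side information $z(s_0)$. In the graph case we output $O^{(-1)}$, whose density parameter is $(1-\eta-o(1))q$. In the Gaussian case we also generate the diagonal by rescaling $z(s_0)$ and adding noise. This is possible because $\lambda^2\le s_0$. Data processing finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:typ}}

The coordinates $d_i$ are independent and identically distributed. For $k\ge1$,
\[
\E d_i^2=\int_{s_{k-1}}^{s_k}\E\big[p_i(s)^2(1-p_i(s))^2\big]\,ds .
\]
By \eqref{eq:mom}, this is at most $\rho^2(e^{s_k}-e^{s_{k-1}})/(1-\rho)$. By Jensen's inequality, it is at least $\rho^2(s_k-s_{k-1})/2$. The Burkholder--Davis--Gundy inequality and \eqref{eq:mom} give $(\E|d_i|^j)^{1/j}\le C_j\rho\sqrt{s_k-s_{k-1}}$ for every fixed $j\ge2$. For $k=0$ we have $d_i=p_i(s_0)$, and \eqref{eq:mom} applies directly. So for all $k$,
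\[
\E d_i^2\le\frac{\rho^2\Delta}{(1-\rho)\kappa_1},\qquad \E|d_i|^j\le C_j'(\E d_i^2)^{j/2}.
\]

All moments of $p_i(s)/\rho$ are bounded as well. Apply Markov's inequality with a high fixed moment, using the Marcinkiewicz--Zygmund inequality for sums. With probability $1-O(n^{-10})$ we get
\[
\norm d^2=(1+o(1))\,n\,\E d_i^2,\qquad \norm v_\infty\le L/\sqrt n,\qquad \norm v_4^4\lesssim1/n,\qquad\norm{p^{(k)}}^2\lesssim\mu,
\]
together with the entrywise bounds in (ii). Now (i) follows from $(1+\eta/4)^2(1-\eta)<1-\eta/4$. The $\ell_1$ bounds follow from Chernoff's inequality.

Given the path of $z$ up to time $s_k$, the $x_i$ are independent and centered, with $|x_i|\le1$ and variance at most $p_i^{(k)}$. On the event above, $\sum_iv_i^2p_i^{(k)}\le\norm v_4^2\norm{p^{(k)}}\lesssim\rho$. Bernstein's inequality then bounds the probability of $|\ip{x,v}|>\sqrt\rho\,\ell$ by $2\exp(-\Omega(\min\{\ell^2,\ell\sqrt{\rho n}/L\}))$, which is $O(n^{-10})$. \qed

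\subsection{Proof of Lemma~\ref{lem:step}}

In this subsection $\lambda$ and $q$ denote the current strength and density, and $\Delta$ is unchanged. The current strength is at most $\sqrt{1-\eta}$ times the original one, and is of the same order. Thus (i) gives
\begin{equation}\label{eq:budget}
(1+\eta/4)\lambda\norm d\le\sqrt\Delta\le1 .
\end{equation}
The algorithm can check (i). If it fails, the kernel outputs a sample of $\Obs_{k-1}(0)$, and the divergence is at most $n^3$. In the graph case the bound $n^3$ holds for every output law, since by \eqref{eq:q} each graph has probability at least $e^{-O(n^2\ell)}$ under the target. From now on we assume (i).

\paragraph{A path of centers.}
Define a linear map from vectors to arrays, and its adjoint, by
\[
(\cV g)_{ij}=g_iv_j+g_jv_i,\qquad(\cV^*M)_i=\sum_{j\ne i}M_{ij}v_j .
\]
Then $\norm{\cV g}^2\le2\norm g^2$ and $\norm{\cV g}_\infty\le2L\norm g_\infty/\sqrt n$. In the Gaussian case put $\omega_t=1$. In the graph case put
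\[
c=\ell^{-2},\qquad q_t=qe^{-ct},\qquad a=\sqrt{\frac{1-q}{q}}=\frac\beta\lambda,\qquad \omega_t^2=\frac{a^2q_t}{1-q_t}.
\]
Then $\omega_t=1-O(c)$ for $t\le2$.

Let $\varphi$ solve $\ddot\varphi=-\omega_t^2\varphi$ with $\varphi(0)=0$ and $\dot\varphi(0)=1+\eta/4$. On $[0,2]$ it is within $o(1)$ of $(1+\eta/4)\sin t$ in the $C^1$ norm. So it increases to $1$ at some time $\tau<2$, and $|\dot\varphi|\le2$. For $t\in[0,\tau]$ put
\[
\pi_t=p^{(k)}-\varphi(t)\,d,\qquad u_t=u(\pi_t),\qquad h_t=\lambda\norm d\,\dot\varphi(t)\,u_t,\qquad F_t=\lambda\norm d\,\dot\varphi(t)^2\,d .
\]
The center $\pi_t$ moves from $p^{(k)}$ to $p^{(k-1)}$, and $\norm{h_t}_\infty\le2$. The algorithm knows $F_t$, but not $u_t$ or $h_t$.

Each coordinate of $h_0$ is a known affine function of $\theta_i$. By \eqref{eq:budget}, its slope is at most $\sqrt\Delta$. So rescaling, shifting and adding noise map $N(\Delta\theta,\Delta I)$ to $N(h_0,I)$, without knowledge of $\theta$. The kernel first applies this map to the increment, and we call the result $g$. By data processing, we may replace $N(\Delta\theta,\Delta I)$ by $N(h_0,I)$ in the statement.

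\paragraph{Residuals.}
The dynamics below follow this path up to two residuals, which we now define. We drop the subscript $t$ and put
\begin{equation}\label{eq:res}
\Xi_{ij}=\frac{\lambda\,\frac{d}{dt}(u_iu_j)}{1+\beta u_iu_j}-(\cV h)_{ij},\qquad
\xi=\dot h+\omega^2\lambda\,\cV^*(uu^\top)-F .
\end{equation}
We claim that under (ii),
\begin{equation}\label{eq:resbound}
\norm\Xi_\infty\lesssim\beta\lambda L^2\rho^2,\qquad\norm\Xi^2+\norm\xi^2\lesssim\ell^2+\beta^2L^4\rho\mu .
\end{equation}
By (ii), we have $\pi_i,|d_i|\le L\rho$ and $\norm u_1,\norm\pi_1\lesssim\rho n$. Recall also that $|u_i|\le1$. Since $1+\beta u_i=(1+\beta\theta_i)/(1+\beta\pi_i)$, differentiation gives
\begin{equation}\label{eq:udot}
\dot u_i=\dot\varphi\,d_i\,\frac{1+\beta u_i}{1+\beta\pi_i}=\dot\varphi\,d_i\big(1+\beta u_i+O(\beta\pi_i)\big).
\end{equation}
Also $(\cV h)_{ij}=\lambda\dot\varphi(u_id_j+u_jd_i)$. Hence
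\[
(1+\beta u_iu_j)\,\Xi_{ij}=\lambda\dot\varphi\,d_j\big[\beta u_j\,u_i(1-u_i)+O(\beta\pi_j|u_i|)\big]+(i\leftrightarrow j).
\]
For both values of $\theta_i$ we have $|u_i(1-u_i)|\lesssim\pi_i$. So $|\Xi_{ij}|\lesssim\beta\lambda L^2\rho^2(|u_i|+|u_j|)$. Summing the squares gives $\norm\Xi^2\lesssim\beta^2L^4\lambda^2\rho^5n^2\lesssim\beta^2L^4\rho\mu$.

Next, $\cV^*(uu^\top)_i=\ip{u,v}u_i-u_i^2v_i$. By the equation for $\varphi$ and \eqref{eq:udot},
\[
\xi_i=\omega^2\lambda\big(\ip{u,v}-\varphi\norm d\big)u_i-\omega^2\lambda u_i^2v_i+O\big(\beta L\rho(|u_i|+\pi_i)\big).
\]
The identity $u_i=x_i+\varphi d_i-\beta\pi_iu_i$ gives
\[
|\ip{u,v}-\varphi\norm d|\le|\ip{x,v}|+\beta\sum_i\pi_i|u_iv_i|\lesssim\sqrt\rho\,\ell+\beta L^2\rho^2\sqrt n .
\]
Since $\lambda\norm u\lesssim\rho^{-1/2}$, the first term of $\xi$ has squared norm $O(\ell^2+\beta^2L^4\rho\mu)$. The second has norm at most $\lambda$. The third has squared norm $O(\beta^2L^2\rho\mu)$. This proves \eqref{eq:resbound}.

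\paragraph{The Gaussian case.}
The kernel runs the flow
\[
\dot Y=\cV g,\qquad \dot g=-\cV^*Y+F_t
\]
until time $\tau$, and outputs $Y$. The linear part is skew-symmetric, so the flow is an affine isometry. Here $\Xi=0$. Thus $(\lambda u_tu_t^\top,h_t)$ solves the same equations up to the error $\xi$.

Consequently, the flow maps $\Obs_k(u_0)\otimes N(h_0,I)$ to a Gaussian $\Gamma$ with identity covariance. The mean of $\Gamma$ is within distance $r=\int_0^\tau\norm{\xi_t}\,dt$ of the mean of $\Gamma'=\Obs_{k-1}(u_\tau)\otimes N(h_\tau,I)$. For any law $\nu'$, Fact~\ref{fact:ent} applied to $\log(d\Gamma/d\Gamma')$ gives
\[
\KL(\nu'\|\Gamma')\le(1+1/\ell)\,\KL(\nu'\|\Gamma)+(\ell+1)r^2/2 .
\]
We have $r=O(\ell)$ under (ii), and $r=O(n)$ always. Data processing now proves the lemma in this case.

\paragraph{The deletion process.}
In the graph case, let $\psi$ clip each coordinate to $[-L,L]$. The kernel runs the following process on pairs $(A,g)$ until time $\tau$, and outputs $A$.
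\begin{itemize}
\item The vector moves with velocity $\dot g=-\dfrac{a}{1-q_t}\,\cV^*(A-q_t)+F_t$.
\item Each present edge $ij$ is deleted at rate $c-a(\cV\psi(g))_{ij}$.
\end{itemize}
By \eqref{eq:q}, $a\norm{\cV\psi(g)}_\infty\lesssim L^2/\sqrt{nq}\lesssim L^2\rho=o(c)$. So the rates lie in $[0,2c]$, and the process can be simulated in polynomial time by thinning Poisson clocks. The new density is $q_\tau$.

We may assume (ii). Let $V$ be the function with $V(0)=0$ and $V'=\psi$. Let $\Lambda_t$ be the product measure under which
\[
A_{ij}\sim\Ber(r_{ij}),\qquad r_{ij}=q_t(1+\beta u_iu_j),
\]
and each $g_i-h_i$ has density proportional to $e^{-V}$. The graph marginal of $\Lambda_\tau$ is the target law.

We have $V(y)\le y^2/2$, and the normalizing constant of $e^{-V}$ is $\sqrt{2\pi}+O(e^{-L^2/2})$. So replacing $\Obs_k(u_0)\otimes N(h_0,I)$ by $\Lambda_0$ increases the initial divergence by at most $o(1)$.

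\paragraph{Entropy production.}
Let $\cL_t$ be the generator, $\nu_t$ the law of the process, and $f_t=d\nu_t/d\Lambda_t$. We identify $\Lambda_t$ with its density and let $\cL_t^*$ be the forward operator. Using $\cL_t\log f\le\cL_tf/f$, we get Yau's inequality
\begin{equation}\label{eq:yau}
\frac{d}{dt}\KL(\nu_t\|\Lambda_t)=\E_{\nu_t}\big[\cL_t\log f_t-\partial_t\log\Lambda_t\big]\le\E_{\nu_t}w,
\qquad w=\frac{\cL_t^*\Lambda_t-\partial_t\Lambda_t}{\Lambda_t}.
\end{equation}
To justify this, note that the velocities, rates and $\psi$ are bounded and Lipschitz in $g$. If $\log f_0$ is bounded and Lipschitz, then so is $\log f_t$, and the computation is valid. The integrated bound below extends to all $\nu_0$ by approximation and lower semicontinuity.

Put $\zeta=\psi(g-h)$ and $\chi=\psi(g)-h-\zeta$. The definition of $\Lambda_t$ gives
\begin{align*}
\frac{\cL_t^*\Lambda_t}{\Lambda_t}&=\ip{\dot g,\zeta}-\sum_{i<j}\big(c-a(\cV\psi(g))_{ij}\big)\frac{A_{ij}-r_{ij}}{1-r_{ij}},\\
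\partial_t\log\Lambda_t&=\ip{\dot h,\zeta}+\sum_{i<j}\frac{\dot r_{ij}}{r_{ij}}\cdot\frac{A_{ij}-r_{ij}}{1-r_{ij}} .
\end{align*}
By \eqref{eq:res} and $\beta=a\lambda$,
\[
\frac{\dot r_{ij}}{r_{ij}}=-c+a(\cV h+\Xi)_{ij},\qquad \dot g-\dot h=-\frac{a}{1-q_t}\cV^*(A-r)-\xi .
\]
Substituting, we obtain
\[
w=-\ip{\xi,\zeta}+\sum_{i<j}a(A_{ij}-r_{ij})B_{ij},
\]
where
\[
B_{ij}=\Big(\frac1{1-r_{ij}}-\frac1{1-q_t}\Big)(\cV\zeta)_{ij}+\frac{(\cV\chi)_{ij}-\Xi_{ij}}{1-r_{ij}} .
\]

\paragraph{Exponential moment.}
The array $B$ depends on $g$ but not on $A$. We have $|\chi_i|\le|h_i|\le2$, and $\chi_i=0$ unless $|g_i-h_i|>L-2$. By \eqref{eq:resbound}, $\norm B_\infty\lesssim L^2/\sqrt n+\beta\lambda L^2\rho^2$. Hence $\ell a\norm B_\infty=o(1)$.

Moreover, $\norm{r-q_t}^2\lesssim\lambda^2\norm u^4\lesssim n$ and $\norm{\cV\zeta}_\infty\le2L^2/\sqrt n$. Therefore
\[
\norm B^2\lesssim L^4+\norm\chi^2+\norm\Xi^2 .
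\]
Under $\Lambda_t$, the variables $a(A_{ij}-r_{ij})$ are independent and centered. They are bounded by $a$ and have variance $O(1)$. We integrate them first, using $e^y\le1+y+y^2$ for $|y|\le1$. This gives
\[
\E_{\Lambda_t}e^{\ell w}\le e^{C\ell^2(L^4+\norm\Xi^2)}\;\E_{\Lambda_t}\exp\big(-\ell\ip{\xi,\zeta}+C\ell^2\norm\chi^2\big).
\]

The $\zeta_i$ are independent, symmetric and bounded by $L$. So $\E e^{-2\ell\ip{\xi,\zeta}}\le e^{2\ell^2L^2\norm\xi^2}$. Each $\chi_i$ is nonzero with probability at most $e^{-L^2/4}$. So $\E e^{2C\ell^2\norm\chi^2}\le(1+e^{8C\ell^2-L^2/4})^n\le2$. By Cauchy--Schwarz and \eqref{eq:resbound},
\[
\log\E_{\Lambda_t}e^{\ell w}\lesssim\ell^2L^6(1+\rho\mu).
\]
Fact~\ref{fact:ent} and \eqref{eq:yau} now give
\[
\frac{d}{dt}\KL(\nu_t\|\Lambda_t)\le\frac1\ell\,\KL(\nu_t\|\Lambda_t)+O\big(\ell L^6(1+\rho\mu)\big).
\]
Integrating up to $\tau<2$ and discarding $g$ proves the lemma. \qed

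\section{Low-degree bound for the centered problem}\label{app:ld}

We prove Theorem~\ref{thm:ld}, following the standard computation in \cite{KWB22}. The law of $z$ is the same under $P$ and $Q$. Put $u=u(p)$ and $M=\lambda uu^\top$.

In the Gaussian case, the normalized Hermite polynomial with multi-index $\alpha$ has mean $M^\alpha/\sqrt{\alpha!}$ given $\theta$ and $z$. In the graph case, the multilinear monomials $Y^\alpha$ form an orthonormal basis under $Q$ and have mean $M^\alpha$. In both cases,
\[
\Adv_{\le D}^2\le\E_z\sum_{|\alpha|\le D}\frac{\E[M^\alpha\mid z]^2}{\alpha!}.
\]
Adding diagonal coordinates $\lambda u_i^2/\sqrt2$ to $M$ only adds nonnegative terms. Let $u'$ be a copy of $u$ that is independent of it given $z$, and put $X=\ip{u,u'}$. The multinomial theorem gives
\[
\Adv_{\le D}^2\le\sum_{k\le D}\frac{(\lambda^2/2)^k\,\E X^{2k}}{k!}.
\]

The summands $u_iu_i'$ are independent, centered and bounded by one. By \eqref{eq:mom}, their total variance is at most $n\E p_i^2\le\Sigma:=\mu e^m/(1-\rho)$. Hence $\E e^{\pm sX}\le\exp(\Sigma s^2e^s/2)$ for $s>0$. For $k\ge1$, we use
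\[
X^{2k}\le\Big(\frac{2k}{es}\Big)^{2k}(e^{sX}+e^{-sX})\qquad\text{with } s=\sqrt{2k/\Sigma},
\]
together with $k!\ge(k/e)^k$. The $k$-th term of the sum is then at most
\[
2\big(\lambda^2\Sigma\,\exp(e^s-1)\big)^k .
\]
By \eqref{eq:fp}, $\lambda^2\Sigma=m/(1-\rho)\le1-\Omega(1)$. If $k\le c\mu$ for a small constant $c$, then $s\le\sqrt{2c}$ and the base is bounded away from one. So the sum is $O(1)$. \qed

\section{Probability facts}\label{app:facts}

The first fact is the Donsker--Varadhan variational inequality.

\begin{fact}[Entropy inequality]\label{fact:ent}
For probability measures $\nu$ and $\Lambda$, a function $f$, and $t>0$,
\[
\E_\nu f\le\frac1t\big(\KL(\nu\|\Lambda)+\log\E_\Lambda e^{tf}\big).
\]
\end{fact}

\begin{fact}[Reverse hypercontractivity \cite{Bor82,MOS13}]\label{fact:rh}
Let $\omega\in(0,1)$, and let $(X_i,X_i')$ be finitely many independent pairs. Suppose that one of the following holds.
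\begin{itemize}
\item Every pair is jointly Gaussian, with correlation in $[0,1-\omega]$.
\item The variables take finitely many values, and the conditional law of $X_i'$ given $X_i$ is always at least $\omega$ times the law of $X_i'$.
\end{itemize}
Then there is $C\ge1$, depending only on $\omega$, such that all $[0,1]$-valued functions $f$ and $g$ satisfy
\[
\E[f(X)g(X')]\ge\big(\E f(X)\cdot\E g(X')\big)^C .
\]
\end{fact}

The cited theorems give the lower bound $\norm f_r\norm g_r$ for some $r=r(\omega)\in(0,1)$. The stated form follows from $f^r\ge f$ and $g^r\ge g$. In the finite case, the theorem is applied to the operator that resamples each coordinate from the law of $X_i'$ with probability $\omega$. The kernel from $X$ to $X'$ is another Markov kernel followed by this operator, and the first kernel is absorbed into $f$ by taking a conditional expectation.

\end{document}
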